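\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ann}{\mathbb A}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hgt}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Index Theorem for quasi-tori: the degrees which carry cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan's Index theorem confines the cohomology of a holomorphic line bundle on a Cousin-quasi-torus to an interval of degrees given by the signature of a hermitian form. This article determines, for every signature, all sets which occur as the set of degrees of non-zero cohomology. The lowest degree of the interval occurs exactly when the bundle comes from a canonical quotient group, and then all degrees of the interval occur. If the form is degenerate, there is no other constraint: every set of the remaining degrees occurs, and all these sets are realized on one group and within one Chern class. In particular, the cohomology of a non-linearizable line bundle can have arbitrary gaps.
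\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Let $\Gamma\subset\C^n$ be a discrete subgroup. The group $X=\C^n/\Gamma$ is called a \emph{quasi-torus}. It is a \emph{Cousin-quasi-torus}, or toroidal group, if it carries no non-constant holomorphic function. Compact complex tori are included in this article.

On a compact torus the cohomology of line bundles is known from the work of Mumford and Kempf (see \cite[Ch.~3]{BL}): it is non-zero either in all degrees of a certain interval or in no degree. In the non-compact case, Kazama \cite{Ka} computed $H^q(X,\cO_X)$ and found that it can be non-Hausdorff. Global sections were studied by Capocasa and Catanese \cite{CC}, Abe \cite{Ab1} and Takayama \cite{Ta}; see also \cite{AK}. Abe \cite{Ab2} states the problem of determining the cohomology of an arbitrary line bundle and solves it for homogeneous ones. For these, the groups of degrees $1,\dots,\operatorname{rk}\Gamma-n$ are again all zero or all non-zero. Related computations for flat and trivial coefficients are found in \cite{KT} and \cite{Wu}.

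A non-compact $X$ may also carry \emph{non-linearizable} line bundles, which cannot be defined by Appell--Humbert factors of automorphy \cite{Vo}. Chan \cite{Ch} proved that the vanishing part of the Index theorem holds for all line bundles, including these. The aim of this article is to find out what can happen in the degrees which his theorem leaves open.

\subsection{The main theorem}

Let $X$ be a Cousin-quasi-torus. Set $V:=\R\Gamma$, $K:=V/\Gamma$, $F:=V\cap\sqrt{-1}\,V$ and $m:=\dim_\C F$. The first Chern class of a holomorphic line bundle $L$ is an alternating form $E$ on $V$, integral on $\Gamma$. It is the restriction of $\Im\cH$ for a hermitian form $\cH$ on $\C^n$. Let $s_F^+$ and $s_F^-$ be the numbers of positive and negative eigenvalues of $\cH|_{F\times F}$, let $F_0\subset F$ be its kernel, and set
\[
k:=\dim_\C F_0=m-s_F^+-s_F^-,\qquad S(L):=\{q : H^q(X,L)\neq0\}.
\]
Chan's theorem \cite[Thm.~1.1]{Ch} states that $S(L)\subset\{s_F^-,\dots,s_F^-+k\}$.

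Let $Y$ be the smallest closed complex subgroup of $X$ containing the image of $F_0$. Say that $L$ \emph{descends} if it is the pull-back of a line bundle on $X/Y$. This always holds when $k=0$. Write $\bar H^q$ for the quotient of $H^q$ by the closure of zero.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $L$ be any holomorphic line bundle on a Cousin-quasi-torus $X$. Then $S(L)\subset\{s_F^-,\dots,s_F^-+k\}$, the space $H^{s_F^-}(X,L)$ is Hausdorff, and
\[
H^{s_F^-}(X,L)\neq0\iff L\text{ descends}.
\]
If $L$ descends, then
\[
\bar H^{s_F^-+j}(X,L)\cong H^{s_F^-}(X,L)^{\oplus\binom kj}\qquad(0\le j\le k),
\]
and these spaces are finite-dimensional if and only if $X/Y$ is compact.

\item Let integers $s_F^\pm\ge0$ and $k\ge1$ be given, set $m:=s_F^++s_F^-+k$, and let $n>m+k$. Then there are a Cousin-quasi-torus $X$ of dimension $n$ and a Chern class on $X$ with these invariants such that the following holds. The class contains a bundle which descends, and for \emph{every} subset $S\subset\{s_F^-+1,\dots,s_F^-+k\}$ it contains a bundle $L$ with
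\[
H^q(X,L)\neq0\iff q\in S
\]
and with $\bar H^q(X,L)=0$ for all $q$.
\end{enumerate}
\end{thm}

The two parts together give the following classification.

\begin{cor}
Fix $m$, $s_F^+$ and $s_F^-$. If $k=0$, then $S(L)=\{s_F^-\}$ for every $L$. If $k\ge1$, exactly $2^k+1$ sets occur as $S(L)$, namely the whole interval $\{s_F^-,\dots,m-s_F^+\}$ and all its subsets which do not contain $s_F^-$.
\end{cor}

For example, some $7$-dimensional Cousin-quasi-torus carries a topologically trivial line bundle with $H^1\ne0$, $H^2=0$ and $H^3\neq0$, and another one whose only non-zero group is $H^2$. By \cite[Thm.~9.1]{Ab2}, such bundles cannot be linearizable.

The inclusion in (1) is Chan's theorem, which is proved again on the way. The statements of (1) on $H^0$ go back to the works on sections cited above. The list in the corollary is complete for each fixed $n>m+k$. Some condition on $n$ is needed, as the compact case shows, but which sets of the list occur for a fixed $n$ with $m<n\le m+k$ is not decided here.

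\subsection{Methodology}

The cohomology of $L$ is computed by a Koszul complex on the complexification of $K$ (\S\ref{sec:prelim}). Even when $L$ is non-linearizable, translations along $F$ lift to an action of a Heisenberg group. Von Neumann's Gaussian projector then removes the non-degenerate directions, and a count of zeros along $F_0$ gives part (1) (\S\ref{sec:lowest}).

Part (2) rests on the operator $d+\ii\,dz_1/z_1+N\,dh$ on $(\C^*)^k$. For each $q$, an iterated exponential $h$ is given for which the cost of inverting this operator is much larger in degree $q$ than in any other degree (\S\ref{sec:est}). The principle that such costs are governed by the cohomology of sublevel sets is known from the work of Treves \cite{Tr} (see also \cite{CH}) and from the Witten Laplacian \cite{LNV}. Infinitely many of these models are then placed on one quasi-torus at widely separated scales (\S\ref{sec:higher}), in the spirit of the method of Anosov and Katok \cite{AnK}.

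\section{Preliminaries}\label{sec:prelim}

\subsection{A Koszul complex}\label{sec:koszul}

Let $J$ denote the complex structure of $\C^n$, and $\ii$ that of $V_\C:=V\otimes\C$. The inclusion $V\subset\C^n$ extends to a linear surjection $V_\C\to\C^n$ with kernel
\[
W:=\{v+\ii Jv: v\in F\},
\]
and $F_\C=W\oplus\overline W$. Hence $G:=V_\C/\Gamma\cong(\C^*)^{n+m}$ is a principal $W$-bundle $\varpi\colon G\to X$. The characters of $G$ are the $e^\sigma$ with $\sigma\in\operatorname{Hom}(\Gamma,2\pi\ii\Z)\subset V_\C^*$. Since $X$ is Cousin, $\sigma|_W\neq0$ for $\sigma\ne0$. Conversely, if $W\subset V_\C$ is any complex subspace with this property and with $W\cap V=0$, then $G/W$ is a Cousin-quasi-torus with $m=\dim W$.

A line bundle $L$ on $X$ is the same as a line bundle $\varpi^*L$ on $G$ together with a flat holomorphic connection $(\nabla_w)_{w\in W}$ along $W$. Set $\cE:=H^0(G,\varpi^*L)$, and let $H^q(W,\cE)$ be the cohomology of the Koszul complex $\bigwedge^\bullet W^*\otimes\cE$ of the commuting operators $\nabla_w$.

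\begin{lemma}\label{lem:koszul}
One has $H^q(X,L)\cong H^q(W,\cE)$ as topological vector spaces.
\end{lemma}

\begin{proof}
Take a countable Stein cover of $X$ which trivializes $\varpi$, and form the \v Cech--Koszul double complex of its preimage in $G$. By the holomorphic Poincar\'e lemma with parameters, it resolves the \v Cech complex of $L$. By Theorem B on $G$, it resolves $\bigwedge^\bullet W^*\otimes\cE$. A continuous quasi-isomorphism of Fr\'echet complexes induces homeomorphisms in cohomology, by the open mapping theorem.
\end{proof}

\subsection{Translations along $F$}

Extend $E$ bilinearly to $V_\C$.

\begin{lemma}\label{lem:normal}
The space $\cE$ can be identified with the space of entire functions on $V_\C$ satisfying $u(x+\gamma)=\varrho(\gamma)e^{\pi\ii E(x,\gamma)}u(x)$ for $\gamma\in\Gamma$, where $|\varrho|=1$, in such a way that
\begin{equation}\label{eq:nabla}
\nabla_w=\partial_w-\pi\ii E(w,x)+\sum_{\sigma\neq0}c_\sigma\,\sigma(w)e^{\sigma(x)}\qquad(w\in W).
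\end{equation}
Here the $c_\sigma$ are constants and the series converges normally on compact subsets of $G$.
\end{lemma}

\begin{proof}
The bundle $L$ is the product of a topologically trivial bundle and a bundle with factors of automorphy $\varrho(\gamma)e^{\pi\cH(z,\gamma)+\frac\pi2\cH(\gamma,\gamma)}$, where $|\varrho|=1$ (see \cite{Vo}, \cite[\S2.4]{Ch}). Let $B$ be the bilinear extension of $\Re\cH|_{V\times V}$. Then $B(w,\cdot)+\ii E(w,\cdot)=0$ for $w\in W$. Multiplication by $e^{-\frac\pi2B(x,x)}$ therefore brings the second bundle into the stated form, with all $c_\sigma=0$.

The first bundle becomes trivial on the Stein manifold $G$, and its connection is given by a closed form $\sum\beta_\sigma e^\sigma$ with $\beta_\sigma\in W^*$. Closedness means $\sigma|_W\wedge\beta_\sigma=0$, so $\beta_\sigma=c_\sigma\sigma|_W$ for $\sigma\ne0$. Finally, $\beta_0$ is the restriction of a linear form $\ell$ which is imaginary on $V$. Multiplication by $e^\ell$ removes $\beta_0$ and changes $\varrho$ by a unitary character.
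\end{proof}

The series $\sum c_\sigma e^\sigma$ may diverge. But $|\sigma(\bar w)|=|\sigma(w)|$, so \eqref{eq:nabla} defines $\nabla_a$ for all $a\in F_\C$. These operators generate the operators
\[
(\Phi_au)(x):=e^{-\pi\ii E(a,x)+b(a,x)}u(x+a),\qquad
b(a,x):=\sum c_\sigma(e^{\sigma(a)}-1)e^{\sigma(x)}
\]
on $\cE$, which depend holomorphically on $a$ and satisfy
\begin{equation}\label{eq:weyl}
\Phi_a\Phi_{a'}=e^{\pi\ii E(a,a')}\Phi_{a+a'},\qquad[\nabla_a,\nabla_{a'}]=2\pi\ii E(a,a').
\end{equation}
For $v\in F$ one has $|e^{\sigma(v)}-1|\le\min(2,|\sigma(v)|)$, so $b(v,x)=o(|v|)$ as $|v|\to\infty$ by dominated convergence. Moreover, $|u(x)|e^{\pi E(\Im x,\Re x)}$ is $\Gamma$-periodic. Hence, uniformly for $x$ in a compact set,
\begin{equation}\label{eq:growth}
|(\Phi_vu)(x)|\le C(u)\exp\bigl(2\pi E(v,\Im x)+o(|v|)\bigr)\qquad(v\in F),
\end{equation}
where $C$ is a continuous seminorm on $\cE$.

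\section{Estimates for a twisted de Rham complex}\label{sec:est}

\subsection{The cost of solving $D\xi=\psi$}\label{sec:cost}

A holomorphic function or form on all of $(\C^*)^l$ is called \emph{entire}. Use the submultiplicative norms
\[
\Bigl\lVert\sum u_\nu z^\nu\Bigr\rVert_r:=\sum|u_\nu|\,e^{r(|\nu_1|+\dots+|\nu_l|)},
\]
and extend them to $\bigwedge^\bullet\C^k\otimes\cO((\C^*)^l)$ by summing over the standard basis. For a continuous differential $D$ on this space, $p\ge1$ and $r\le R$, let $\kappa^p(D;r,R)\in[0,\infty]$ be the least $C$ such that
\[
\inf\{\norm{\xi'}_r: D\xi'=D\xi\}\le C\norm{D\xi}_R\quad\text{for all $\xi$ of degree }p-1.
\]
Both sides are continuous in $\xi$. A \emph{contraction} of $D$ is an operator $P$ of degree $-1$ with $DP+PD=1$. The following facts are immediate, the first one from the open mapping theorem.
\begin{itemize}
\item[(a)] The image of $D$ in degree $p$ is closed if and only if for every $r$ there is an $R$ with $\kappa^p(D;r,R)<\infty$.
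\item[(b)] Replacing $D$ by $e^{-f}De^f$ changes $\kappa^p(D;r,R)$ by a factor of at most $e^{2\norm f_R}$.
\item[(c)] If the monomials are partitioned into classes whose closed spans are subcomplexes, then $\kappa^p$ is the supremum of the constants of these subcomplexes.
\item[(d)] If $P$ is a contraction, then $\kappa^p(D;r,R)\le\norm P_r$.
\end{itemize}

\begin{lemma}\label{lem:perturb}
Let $D,D'$ have contractions $P,P'$, and let $C\ge1$. Suppose that $\norm P,\norm{P'}\le C$ and $\norm{D-D'}\le C^{-2}$ for both $\norm\cdot_r$ and $\norm\cdot_R$. Then $\kappa^p(D';r,R)\le4\kappa^p(D;r,R)+1$.
\end{lemma}

\begin{proof}
Let $D'\psi'=0$ and $\norm{\psi'}_R=1$, and set $\psi:=DP\psi'$. Then $\psi'-\psi=P(D-D')\psi'$, so $\norm{\psi'-\psi}_R\le C^{-1}$ and $\norm\psi_R\le2$. If $D\xi=\psi$, then $\xi':=\xi+P'(\psi'-D'\xi)$ satisfies $D'\xi'=\psi'$ and $\norm{\xi'}_r\le2\norm\xi_r+1$.
\end{proof}

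\subsection{Sublevel sets of an iterated exponential}

Fix integers $1\le q\le k\le c$. Define
\begin{equation}\label{eq:h}
h_q:=z_1+\dots+z_q,\qquad h_{l+1}:=z_{l+1}\,e^{c(h_l-2)}\quad(q\le l<k),\qquad h:=h_k.
\end{equation}
Let $\Ann_r:=\{e^{-r}<|z|<e^r\}^k$. For $k\le r\le c$, let $\Omega_r\subset(\C^*)^k$ be given by
\[
e^{-r}<|z_l|<e^{2r}\ \ (l\le q),\qquad|\Re h_q|<qe^r,\qquad e^{-r}<|z_l|<e^r\ \ (l>q).
\]
These sets increase with $r$, and $\Ann_r\subset\Omega_r\subset\Ann_{2r}$. Set $U_{r,t}:=\Omega_r\cap\{\Re h<t\}$.

The \emph{twisted cohomology} of an open set is the cohomology of its smooth forms under $d_0:=d+\ii\,(dz_1/z_1)\wedge$. It is the cohomology with values in the local system spanned by $z_1^{-\ii}$. This system is pulled back from the real torus $\T^q$ by $\arg:=(\arg z_1,\dots,\arg z_q)$, and its monodromy along the first circle is not $1$. Thus $\T^q$ and $\Ann_r$ are \emph{acyclic}, i.e.\ their twisted cohomology is zero in all degrees. By excision, the twisted cohomology of $\T^q$ minus a point is $\C$ in degree $q-1$ and zero otherwise.

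\begin{lemma}\label{lem:top}
Let $k\le r\le c$.
\begin{enumerate}
\item If $t\ge1$, then $U_{r,t}$ is acyclic. In particular, $\Omega_r$ is acyclic.
\item If $t\le-1$, then either $U_{r,t}$ is empty, or $\arg$ is a homotopy equivalence from $U_{r,t}$ to $\T^q\setminus\{*\}$, where the point $*$ is independent of $r$ and $t$. The second case holds if $4\le|t|<e^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
An open subset of a product of a manifold with $\R^a$ which has convex fibres is homotopy equivalent to its projection. This fact is used repeatedly. Regard $h_l$ as a function on the projection $\Omega^l$ of $\Omega_r$ to the first $l$ coordinates. The following is proved by induction on $l\ge q$:
\begin{quote}
for every $s\ge1$, the set $\{\Re h_l<s\}$ is acyclic, and $\{\Re h_l>s\}$ is empty or homotopy equivalent under $\arg$ to $\T^q\setminus\{(\pi,\dots,\pi)\}$.
\end{quote}

Let $l=q$. Both sets have convex fibres over $\T^q$. Since $qe^{-r}<1$, the first one maps onto $\T^q$. The second one is empty if $s\ge qe^r$. Otherwise its image is
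\[
\Bigl\{\vartheta:\ \sum_{a=1}^q\max(e^{2r}\cos\vartheta_a,\ e^{-r}\cos\vartheta_a)>s\Bigr\}.
\]
Regard this as a subset of the cube $[0,2\pi]^q$. It misses the centre, it is stable under moving radially away from the centre, and it contains the boundary because $e^{2r}-1\ge qe^r$. Hence it retracts radially onto the boundary, as does the punctured cube. This settles the case $l=q$.

To pass from $l$ to $l+1$, use $|z_{l+1}|$ and $\vartheta:=\arg z_{l+1}+c\Im h_l$ as fibre coordinates, so that
\[
\Re h_{l+1}=|z_{l+1}|\,e^{c(\Re h_l-2)}\cos\vartheta.
\]
Set $s_\pm:=2+(\log s\pm r)/c$; both numbers are at least $1$. Projecting away first $|z_{l+1}|$ and then $\vartheta$ gives a homotopy equivalence from $\{\Re h_{l+1}>s\}$ to $\{\Re h_l>s_-\}$. Projecting away $|z_{l+1}|$ gives one from $\{\Re h_{l+1}<s\}$ to
\[
\{e^{-r}e^{c(\Re h_l-2)}\cos\vartheta<s\}\subset\Omega^l\times\T^1.
\]
This set is the union of two open sets. One is $\{\Re h_l<s_+\}\times\T^1$. The other is the part where $\vartheta\ne0$, which is homotopy equivalent to $\Omega^l$. Their intersection is homotopy equivalent to $\{\Re h_l<s_+\}$. All three are acyclic, so the Mayer--Vietoris sequence completes the induction.

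The map $z\mapsto-z$ if $q=k$, or $z_k\mapsto-z_k$ if $q<k$, preserves $\Omega_r$ and changes the sign of $h$. This gives (2), except for its last assertion. That one holds because $h(x,1,\dots,1)\ge x$ for $4\le x<e^r$.
\end{proof}

\subsection{The main estimate}

For a positive integer $N$ and $\frac12\le b\le2$, set
\[
d_{N,b}:=d+\ii b\,\frac{dz_1}{z_1}\wedge{}+N\,dh\wedge,\qquad d_N:=d_{N,1}=e^{-Nh}d_0e^{Nh}.
\]
Holomorphic forms are written in the frame $dz_l/z_l$. Let $\iota$ be the interior product with $z_1\partial_{z_1}$. Then
\[
P_{N,b}:=e^{-Nh}\,\iota\,(z_1\partial_{z_1}+\ii b)^{-1}e^{Nh}
\]
is a contraction of $d_{N,b}$, both on entire forms and on holomorphic forms on any $\Ann_r$. It satisfies $\norm{P_{N,b}}_r\le2e^{2N\norm h_r}$. Write $P_N:=P_{N,1}$.

\begin{prop}\label{prop:model}
Let $M$ be an integer with $2k+4\le M<c$. For all large $N$, and all $b$ in a neighbourhood of $1$ depending on $N$, one has
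\begin{align}
\kappa^p(d_{N,b};r,4r)&\le e^{6N}&&\text{for $p\ne q$ and all integers $M\le r<c$,}\label{eq:upper}\\
\kappa^q(d_{N,b};M,c-1)&\ge e^{(M-1)N}.\label{eq:lower}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{lem:perturb}, it suffices to prove the bounds $e^{5N}$ and $e^{MN}$ for $b=1$.

\emph{Step 1: orders of growth.} Say that a sequence $(\gamma_N)$ of smooth forms on an open set $U$ has \emph{order $\le t$} if $e^{-Nt'}\gamma_N\to0$ in $C^\infty(U)$ for all $t'>t$. Equivalently, $e^{-Nt_N}\gamma_N\to0$ for some sequence $t_N\to t$. A continuous surjection of Fr\'echet spaces lifts null sequences to null sequences, and hence lifts sequences without increasing the order. This applies to $\bar\partial$ on the Stein domain $\Ann_r$. It also applies to $d_0$ on any $U$, because the exact forms are characterized by the vanishing of periods and so form a closed subspace. One obtains the following statement.
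\begin{quote}
$(*)$ If $\gamma_N$ has order $\le t$ on $\Ann_r$ and $d_N\gamma_N$ is a holomorphic form, then $\gamma_N=\gamma_N'+d_N\zeta_N$, where $\gamma'_N$ is holomorphic and both $\gamma_N'$ and $\zeta_N$ have order $\le t$.
\end{quote}
Indeed, the component of $\gamma_N$ of highest antiholomorphic degree is $\bar\partial$-closed. If this degree is positive, write the component as $\bar\partial\zeta_N$ with $\zeta_N$ of order $\le t$, subtract $d_N\zeta_N$, and repeat.

\emph{Step 2: the upper bound.} Let $p\neq q$, and let $\psi_N$ be any entire $d_N$-exact $p$-forms with $\norm{\psi_N}_{4r}\le1$. Work on $\Omega_{r+1}\subset\Ann_{4r}$, and write $U_t:=U_{r+1,t}$ for odd integers $t$. On $U_t$, the form $e^{Nh}\psi_N$ is $d_0$-exact of order $\le t$. So it equals $d_0\xi_t$ with $\xi_t$ of order $\le t$; the index $N$ is suppressed. By Lemma \ref{lem:top}, $U_t$ has no twisted cohomology in degree $p-1$. Therefore $\xi_{t+2}-\xi_t=d_0\eta_t$ on $U_t$, with $\eta_t$ of order $\le t+2$. (For $p=1$ the difference is zero, and $\eta_t:=0$.)

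Let $\chi_t$ be a smooth function of $\Re h$ which is $0$ for $\Re h\le t-\frac32$ and $1$ for $\Re h\ge t-\frac12$. The forms
\[
\xi_t+d_0(\chi_t\eta_t)\quad\text{on }\ \Omega_{r+1}\cap\{t-\tfrac52<\Re h<t\}
\]
agree on overlaps. They define a form $\xi$ with $d_N(e^{-Nh}\xi)=\psi_N$, and $e^{-Nh}\xi$ has order $\le\frac92$. By $(*)$, there is a holomorphic solution $\xi'_N$ of order $\le\frac92$ on $\Ann_{r+1}$. One has $\xi_N'=P_N\psi_N+d_NP_N\xi_N'$. Truncating the Laurent series of $P_N\xi'_N$ gives entire solutions converging to $\xi_N'$ in $\norm\cdot_r$. Since the sequence $(\psi_N)$ was arbitrary, $\kappa^p(d_N;r,4r)\le e^{5N}$ for large $N$.

\emph{Step 3: the lower bound.} Set $U':=U_{M/2,\,-M-4}\subset\Ann_M$. As $M+4<e^{M/2}$, Lemma \ref{lem:top} provides a $d_0$-closed $(q-1)$-form $\eta$ on $U_{c,-1}$ whose class on $U'$ is not zero. Let $\chi$ be a smooth function of $\Re h$ which is $1$ for $\Re h\le-3$ and $0$ for $\Re h\ge-2$. The forms $e^{-Nh}d_0(\chi\eta)$ are $d_N$-closed and of order $\le3$ on $\Ann_c$. By $(*)$,
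\[
e^{-Nh}d_0(\chi\eta)=\psi_N+d_N\zeta_N,
\]
where $\psi_N$ is holomorphic and $\psi_N,\zeta_N$ have order $\le3$. Choose Laurent polynomial forms $\xi^0_N$ with $\norm{\xi^0_N-P_N\psi_N}_{c-1}\le1$ and $\norm{d_N\xi^0_N-\psi_N}_{c-1}\le1$.

Suppose that $\kappa^q(d_N;M,c-1)\le e^{MN}$ for infinitely many $N$, and keep only these $N$. Then $d_N\xi_N^0$ has a primitive of order $\le M+3$ on $\Ann_M$. Adding $P_N\psi_N-\xi_N^0$ gives a primitive $\xi_N$ of $\psi_N$ of order $\le M+3$. The form
\[
\chi\eta-e^{Nh}(\xi_N+\zeta_N)
\]
is $d_0$-closed on the acyclic set $\Ann_M$, so its class is zero. On $U'$ it converges to $\eta$, because the second term has order $\le-1$ there. Hence the class of $\eta$ on $U'$ is zero, a contradiction.
\end{proof}

\section{The lowest degree}\label{sec:lowest}

\subsection{Removing the non-degenerate directions}

Choose an $\cH$-orthogonal decomposition $F=F_0\oplus\bigoplus_j\C v_j$ with $\cH(v_j,v_j)=\pm\frac1{4\pi}$. Set $w_j:=v_j+\ii Jv_j$ and $W_0:=W\cap(F_0)_\C$. Let $\omega_j:=w_j$ if the sign is positive, and $\omega_j:=\bar w_j$ if it is negative. Define the closed subspace
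\[
\cM:=\{u\in\cE:\nabla_{\omega_j}u=0\text{ for all }j\}.
\]

\begin{prop}\label{prop:reduce}
One has $H^q(X,L)\cong H^{q-s_F^-}(W_0,\cM)$ as topological vector spaces.
\end{prop}

\begin{proof}
Fix $j$, and set $A:=\nabla_{\omega_j}$ and $A':=-\nabla_{\bar\omega_j}$. By \eqref{eq:weyl}, $[\nabla_{w_j},\nabla_{\bar w_j}]=-4\pi\cH(v_j,v_j)$, so $[A,A']=1$. For $\zeta\in\C$, set
\[
Z(\zeta):=e^{-|\zeta|^2/2}\,\Phi_{-\bar\zeta\omega_j-\zeta\bar\omega_j}
=e^{-\bar\zeta A}e^{\zeta A'}=e^{-|\zeta|^2}e^{\zeta A'}e^{-\bar\zeta A},
\]
where $e^{\nabla_a}$ means $\Phi_a$. Differentiation gives
\[
AZ=-\partial_{\bar\zeta}Z,\quad ZA=-(\partial_{\bar\zeta}+\zeta)Z,\quad
ZA'=\partial_\zeta Z,\quad A'Z=(\partial_\zeta+\bar\zeta)Z.
\]
By \eqref{eq:growth}, $Z(\zeta)u$ has Gaussian decay in $\cE$. The area integrals
\[
\Pi_j:=\frac1\pi\int_\C Z,\qquad\mathsf R:=\frac1\pi\int_\C\frac Z\zeta,\qquad\mathsf R':=-\frac1\pi\int_\C\frac Z{\bar\zeta}
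\]
are therefore continuous operators on $\cE$. The Cauchy--Pompeiu formula yields
\[
A\mathsf R=\mathsf R'A'=1,\qquad\mathsf RA=A'\mathsf R'=1-\Pi_j.
\]
Thus $\Pi_j$ is a projector onto $\ker A$ along $\operatorname{im}A'$. The two-term complex $\nabla_{w_j}\colon\cE\to\cE$ is the direct sum of a contractible complex and $\ker A$. The latter is placed in degree $0$ if the sign is positive, and in degree $1$ if it is negative. By \eqref{eq:weyl}, all these operators commute with those belonging to the other summands of $F$. The $w_j$ can therefore be removed from the Koszul complex one after the other, and Lemma \ref{lem:koszul} gives the assertion.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If $k=0$, then $\cM\ne0$. If moreover $X$ is not compact, then $\dim\cM=\infty$.
\end{lemma}

\begin{proof}
The projector onto $\cM$ is $\Pi:=\prod_j\Pi_j=\int_F\varphi(v)\Phi_v\,dv$ with a Gaussian $\varphi$. For $v'\in F$ one has
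\[
\Phi_{-v'}\Pi\Phi_{v'}u=\int_Fe^{2\pi\ii E(v,v')}\varphi(v)\,\Phi_vu\,dv.
\]
The form $E$ is non-degenerate on $F$. So $\Pi=0$ would imply $\cE=0$, by the injectivity of the Fourier transform, and this contradicts Theorem A on $G$.

For $x\in K$, the map $u\mapsto(\Pi u)(x)$ is integration against a finite (bundle-valued) measure on $K$, carried by the coset of $F$ through $x$. A non-zero element of $\cM$ cannot vanish on $K$, so this measure is non-zero for $x$ in a non-empty open set. If $X$ is not compact, then $F\ne V$ and the cosets have Haar measure zero. One thus obtains infinitely many non-zero, mutually singular measures. They are linearly independent on $\cE$, since $\cE$ is dense in the continuous sections over $K$ by Theorem A and the Stone--Weierstrass theorem. Hence $\Pi$ has infinite rank.
\end{proof}

\subsection{The null directions}

\begin{lemma}\label{lem:null}
Let $0\ne u\in\cE$ satisfy $\nabla_wu=0$ for all $w\in W_0$. Then $E(F_0,V)=0$, and $\Phi_vu=u$ for all $v\in F_0$.
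\end{lemma}

\begin{proof}
For each $x$, the function $\phi_x(v):=(\Phi_vu)(x)$ is holomorphic on $F_0$, and it is of exponential type by \eqref{eq:growth}. It vanishes at $v$ exactly when $u(x+v)=0$.

Suppose that some $\phi_x\not\equiv0$ has a zero. After moving $x$ along $F_0$, there is a complex line $\ell\subset F_0$ on which $\phi_x$ has an isolated zero at the origin. By Rouch\'e's theorem, $u(x+y+\cdot)$ has a zero in the unit disc of $\ell$ for all $y$ in a neighbourhood $O$ of $0$ in $K$. The points of $\ell$ which map into $O$ are relatively dense in $\ell$, because the closure of $\ell$ in $K$ is a compact group. So the number of zeros of $\phi_x|_\ell$ in the disc of radius $R$ grows at least like $R^2$. This contradicts Jensen's formula.

Therefore, whenever $u(x)\neq0$, one has $\phi_x=u(x)e^{\lambda_x}$ with a $\C$-linear form $\lambda_x$ on $F_0$. Applying \eqref{eq:growth} to $\pm v$ gives $\Re\lambda_x(v)=2\pi E(v,\Im x)$. Hence
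\[
\frac{\nabla_vu}{u}(x)=\lambda_x(v)=2\pi\bigl(E(v,\Im x)-\ii E(Jv,\Im x)\bigr).
\]
The left-hand side is holomorphic in $x$, and the right-hand side is a linear function of $\Im x$ alone. So both are zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(1)}

Proposition \ref{prop:reduce} gives the inclusion for $S(L)$. It also identifies $H^{s_F^-}(X,L)$ with the Fr\'echet space $\{u\in\cM:\nabla_wu=0\text{ for }w\in W_0\}$.

Let $K_0$ be the closure of $F_0$ in $K$, with Lie algebra $V_0$ and complexification $G_0\subset G$. Suppose that $E(F_0,V)=0$. The kernel of $E$ is a rational subspace, so it contains $V_0$, and hence $V_0\cap F=F_0$. By \S\ref{sec:koszul}, $X':=(G/G_0)/(W/W_0)$ is a Cousin-quasi-torus, possibly a point, with maximal complex subspace $F/F_0$. The kernel of $X\to X'$ is $\varpi(G_0)$. Every closed complex subgroup containing the image of $F_0$ contains $\varpi(G_0)$, so $X'=X/Y$.

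Now let $u\ne0$ represent a class of degree $s_F^-$. Lemma \ref{lem:null} applies. The zero divisor $\Delta$ of $u$ is invariant under $F_0$, hence under $K_0$, and hence under $G_0$. The same is true of the meromorphic functions $\nabla_wu/u$ for $w\in W$, because $\nabla_w$ commutes with $\Phi_v$ for $v\in F_0$. Division by $u$ identifies $\varpi^*L$ with $\cO_G(\Delta)$, and $\nabla_w$ with $\partial_w+\nabla_wu/u$. The last term is zero for $w\in W_0$. So the bundle and its connection come from $G/G_0$, and $L$ descends.

Conversely, let $L$ be the pull-back of a bundle $L'$ on $X/Y$. Then $E(F_0,V)=0$, and the form of $L'$ on $F/F_0$ is non-degenerate with the same $s_F^\pm$. Pull back the description of Lemma \ref{lem:normal} from $L'$ to $L$. Then $K_0$ acts continuously on $\cM$, and the $\nabla_w$ with $w\in W_0$ are derivatives of this action. It follows that
\[
H^{s_F^-}(X,L)\cong\cM^{K_0}\cong H^{s_F^-}(X/Y,L').
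\]
By Lemma \ref{lem:nondeg}, this space is non-zero, and it is finite-dimensional exactly when $X/Y$ is compact.

Finally, the differential of a non-trivial character of $K_0$ does not vanish on $W_0$, since $F_0$ is dense in $K_0$. The corresponding isotypic part of $\bigwedge^\bullet W_0^*\otimes\cM$ is therefore exact. By Fej\'er summation, every cocycle with $K_0$-average zero is a limit of coboundaries. Every coboundary has average zero. Hence $\bar H^j(W_0,\cM)\cong\bigwedge^jW_0^*\otimes\cM^{K_0}$. \qed

\section{The higher degrees}\label{sec:higher}

In this section $k\ge1$, and $g:=n-m-k+1\ge2$.

\subsection{A Diophantine lemma}

Let $\Xi:=\Z[2^{1/g}]\subset\R$. For $\lambda\in\Xi$, let $\hgt\lambda$ be the sum of the absolute values of its coordinates in the power basis. The field norm of $\lambda$ is an integer, so there is $c_0>0$ with
\begin{equation}\label{eq:liouville}
|\lambda|\ge c_0\hgt\lambda^{1-g}\qquad(\lambda\neq0).
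\end{equation}

\begin{lemma}\label{lem:alpha}
There are $\alpha\in\R$ and $0<c_1\le1$ such that $|\alpha+\lambda|\ge c_1e^{-\hgt\lambda}$ for all $\lambda\in\Xi$, and $0<\alpha+\lambda<\hgt\lambda^{-2g-1}$ for infinitely many $\lambda\in\Xi$.
\end{lemma}

\begin{proof}
Let $\rho:=2^{1/g}-1\in(0,\frac12)$. Choose $C\ge1$ with $\hgt{\rho^\nu}\le\rho^{-C\nu}$ for all $\nu\ge1$, and an integer $A>C(2g+1)$. Set $H_j:=\rho^{-A^j}$, $\alpha:=\sum_{j\ge1}H_j^{-1}$ and $\mu_j:=-\sum_{l\le j}H_l^{-1}\in\Xi$. Then
\[
\hgt{\mu_j}\le2H_j^C,\qquad H_j^{-A}<\alpha+\mu_j<2H_j^{-A},
\]
which gives the second assertion. If $\hgt\lambda\le H_j$ and $|\alpha+\lambda|\le H_j^{-A}$, then $0<|\lambda-\mu_j|<3H_j^{-A}$. For large $j$ this contradicts \eqref{eq:liouville}. Hence $\alpha+\lambda$ is never zero. Taking the least $j$ with $\hgt\lambda\le H_j$, one also gets $|\alpha+\lambda|\ge\hgt\lambda^{-A^2}$ for all but finitely many $\lambda$.
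\end{proof}

Set $\Lambda:=\Xi\times\Z^{k-1}\subset\R^k$, and regard $\Xi$ as its first factor. Extend $\hgt\cdot$ to $\Lambda$ as the sum of the absolute values of all integer coordinates. Set $y(\lambda):=\lambda+(\alpha,0,\dots,0)$, and let $|y|$ denote the maximum norm. Then
\begin{equation}\label{eq:y}
|y(\lambda)|\ge c_1e^{-\hgt\lambda}\qquad(\lambda\in\Lambda).
\end{equation}

\subsection{A criterion for vanishing}

Let $\theta$ be an irrational real number, to be chosen in \S\ref{sec:choice}. Let $G$ be the algebraic torus with character group $\Z^k\oplus\Z^k\oplus\Lambda$. Embed $W=\C^k$ in its Lie algebra in such a way that the character $(a,a',\lambda)$ restricts to
\[
a+\theta a'+\ii\lambda\in\C^k=W^*.
\]
This restriction map is injective. Its image spans $W^*$ over $\R$, so $W\cap V=0$. By \S\ref{sec:koszul}, $X_\theta:=G/W$ is a Cousin-quasi-torus of dimension $2k+g-1$ with $\dim F=k$.

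Let $\cA:=\cO((\C^*)^{2k})$, with monomials $x^ax'^{a'}$. Let $d_\theta$ be the differential on $\bigwedge^\bullet\C^k\otimes\cA$ which acts on $x^ax'^{a'}$ by $(a+\theta a')\wedge$. For a limit $\beta\in\C^k\otimes\cA$ of $d_\theta$-exact forms and $y\in\R^k$, set
\[
D_y:=d_\theta+(\ii y+\beta)\wedge.
\]
The closed form $\ii y(0)+\beta$ defines a flat connection along $W$ on the trivial bundle over $G$, and so a topologically trivial line bundle $L_\beta$ on $X_\theta$. On the part of $\cO(G)$ belonging to $\lambda\in\Lambda$, its Koszul differential is $D_{y(\lambda)}$.

\begin{lemma}\label{lem:resolvent}
For $y\ne0$, the differential $D_y$ has a contraction $P_y$ which is bounded in every norm $\norm\cdot_r$. If $f\in\cA$ satisfies $\norm{\beta-d_\theta f}_r\le|y|/2$, then $\norm{P_y}_r\le2|y|^{-1}e^{2\norm f_r}$.
\end{lemma}

\begin{proof}
Choose $l$ with $|y_l|=|y|$, and set $\beta':=\beta-d_\theta f$. The $l$-th component of $D_y$ is
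\[
D_{y,l}=e^{-f}(\partial_l+\ii y_l+\beta'_l)e^f,
\]
where $\partial_l$ is diagonal with the real eigenvalues $a_l+\theta a'_l$. On the completion of $\cA$ for $\norm\cdot_r$, the inverse of $\partial_l+\ii y_l$ has norm at most $|y|^{-1}$. By a Neumann series, $D_{y,l}$ has an inverse there with the stated bound. A suitable $f$ exists for every $r$, and the inverses for different $r$ are compatible. So $D_{y,l}$ is invertible on $\cA$. It commutes with the other components, and $P_y:=\iota_lD_{y,l}^{-1}$ is a contraction, where $\iota_l$ is the $l$-th interior product.
\end{proof}

\begin{lemma}\label{lem:criterion}
One has $\bar H^p(X_\theta,L_\beta)=0$ for all $p$. For $p\ge1$, the group $H^p(X_\theta,L_\beta)$ is zero if and only if for every $r$ there are $R$ and $C$ such that
\[
\kappa^p(D_{y(\lambda)};r,R)\le Ce^{C\hgt\lambda}\qquad\text{for all }\lambda\in\Lambda.
\]
\end{lemma}

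\begin{proof}
A cocycle is the convergent sum of its $\lambda$-components, and these are exact by Lemma \ref{lem:resolvent}. This gives the first assertion. So $H^p$ vanishes if and only if the Koszul differential $D$ has closed image in degree $p$. By \S\ref{sec:cost}\,(c),
\[
\kappa^p(D;r,R)=\sup_\lambda e^{(r-R)\hgt\lambda}\kappa^p(D_{y(\lambda)};r,R).
\]
Since $\kappa^p$ decreases as $R$ grows, the criterion follows from \S\ref{sec:cost}\,(a).
\end{proof}

\subsection{The choice of the group}\label{sec:choice}

Fix a sequence $(q_j)_{j\ge1}$ in $\{1,\dots,k\}$ which takes each value infinitely often. Starting from $I_0:=[0,1]$ and $N_0:=1$, closed intervals $I_j$, integers $N_j$ and functions $f_j\in\cA$ are chosen inductively.

At step $j$, take a reduced fraction $Q_j'/Q_j$ in the interior of $I_{j-1}$ with $M_j:=Q_j+Q_j'\ge2k+4+j$. Regard functions of $z\in(\C^*)^k$ as elements of $\cA$ by the substitution
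\begin{equation}\label{eq:subst}
z_l=x_l^{-Q_j'}\,x_l'^{\,Q_j}\qquad(1\le l\le k).
\end{equation}
Under it, the norm $\norm\cdot_r$ of $\cA$ becomes the norm $\norm\cdot_{M_jr}$ in the variables $z$, and $d_\theta$ becomes $\varepsilon_jd$, where $\varepsilon_j:=Q_j\theta-Q_j'$. Let $h^{(j)}$ be the function \eqref{eq:h} for $q=q_j$ and $c=jM_j+1$.

By Lemma \ref{lem:alpha}, there is $\lambda_j\in\Xi$ with $N_j:=\hgt{\lambda_j}$ as large as desired and
\[
0<t_j:=\alpha+\lambda_j<N_j^{-2g-1}.
\]
Set $f_j:=N_jh^{(j)}(z)\in\cA$. Take $N_j$ so large that Proposition \ref{prop:model} applies with $M=M_j$ and $N=N_j$, that $\theta_j:=(Q'_j+t_j)/Q_j$ lies in the interior of $I_{j-1}$, and that
\begin{equation}\label{eq:N}
N_j\ge\max\bigl(\exp N_{j-1}^3,\ M_j,\ 2\norm{dh^{(j)}}_{4jM_j}\bigr),\qquad
\sum_{l\le j}\norm{f_l}_{4j+4}\le N_j^2.
\end{equation}
At $\theta=\theta_j$ one has $\varepsilon_j=t_j$. Let $I_j\subset I_{j-1}$ be an interval of positive length around $\theta_j$ which is so short that, for all $\theta\in I_j$, one has $t_j/2\le\varepsilon_j\le2t_j$, and \eqref{eq:upper} and \eqref{eq:lower} hold with $b=t_j/\varepsilon_j$.

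Fix $\theta\in\bigcap I_j$. It is irrational, since $0<Q_j\theta-Q'_j\to0$. By \eqref{eq:N}, $\norm{d_\theta f_j}_{4j}\le t_jN_j^2\le N_j^{1-2g}$, and therefore
\begin{equation}\label{eq:tail}
\sum_{l\ge j}\norm{d_\theta f_l}_{4j}\le2N_j^{1-2g},\qquad
\sum_{l>j}\norm{d_\theta f_l}_{4j}\le e^{-N_j^3}.
\end{equation}

\subsection{Bundles with prescribed cohomology}

\begin{prop}\label{prop:realize}
For $S\subset\{1,\dots,k\}$, let $\beta:=\sum_{j:\,q_j\in S}d_\theta f_j$. Then $S(L_\beta)=S$.
\end{prop}

\begin{proof}
The series converges by \eqref{eq:tail}. Set $f_{<j}:=\sum_{l<j,\ q_l\in S}f_l$, so that $\norm{f_{<j}}_{4j}\le N_{j-1}^2\le N_j$. In what follows $j$ is large, $r$ is an integer with $1\le r\le j$, and $y=y(\lambda)$ with
\[
N_{j-1}^2<\hgt\lambda\le N_j^2.
\]
For fixed $r$ this covers all but finitely many $\lambda$. For the omitted ones, $\kappa^p$ is finite by Lemma \ref{lem:resolvent}.

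\emph{Case 1: $\lambda\neq\lambda_j$ or $q_j\notin S$.} If $\lambda\ne\lambda_j$, then either $|y|\ge1$, or \eqref{eq:liouville} gives
\[
|y|\ge c_0(2N_j^2)^{1-g}-t_j\ge4N_j^{1-2g}.
\]
If $\lambda=\lambda_j$ and $q_j\notin S$, then $|y|\ge c_1e^{-N_j}$ and the $j$-th term is absent from $\beta$. In both situations \eqref{eq:tail} gives $\norm{\beta-d_\theta f_{<j}}_r\le|y|/2$. By Lemma \ref{lem:resolvent} and \eqref{eq:y},
\begin{equation}\label{eq:case1}
\kappa^p(D_y;r,4r)\le2c_1^{-1}e^{3\hgt\lambda}\qquad\text{for all }p.
\end{equation}

\emph{Case 2: $\lambda=\lambda_j$ and $q_j\in S$.} Drop the index $j$ from $N$, $M$, $Q$, $Q'$, $t$ and $\varepsilon$. Set
\[
D':=d_\theta+(\ii y+d_\theta f_j)\wedge,\qquad D'':=e^{-f_{<j}}D'e^{f_{<j}}.
\]
By Lemma \ref{lem:resolvent}, \eqref{eq:N} and \eqref{eq:tail}, each of $D_y$, $D'$, $D''$ has a contraction of norm at most $2t^{-1}e^{2N^2}\le e^{3N^2}$, and $\norm{D_y-D''}\le e^{-N^3}$. These bounds hold in all norms $\norm\cdot_s$ with $s\le4j$.

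The differential $D'$ preserves the partition of the monomials $x^ax'^{a'}$ according to the value of $\nu:=Qa+Q'a'\in\Z^k$. The class $\nu=0$ consists of the monomials in the variables \eqref{eq:subst}, and there $D'=\varepsilon\,d_{N,t/\varepsilon}$. Its constant for the pair $(r,R)$ is therefore
\begin{equation}\label{eq:nu0}
\varepsilon^{-1}\kappa^p(d_{N,t/\varepsilon};Mr,MR),\qquad\text{where }1\le\varepsilon^{-1}\le2c_1^{-1}e^N.
\end{equation}

Consider next a class with $\nu_l\ne0$ for some $l$. Since $Q(a_l+\theta a_l')=\nu_l+\varepsilon a'_l$, the $l$-th component of $D'$ is $(\nu_l/Q)(1-\Theta)$, where
\[
\Theta:=-\nu_l^{-1}\bigl(\varepsilon\,x_l'\partial_{x_l'}+\ii Qy_l+Q(d_\theta f_j)_l\bigr).
\]
The operator $\Theta$ commutes with $D'$. From $|a_l'|e^{-|a_l'|/N^3}\le N^3$, $Q\le N$ and $g\ge2$, one gets
\[
\norm{\Theta\psi}_s\le(\varepsilon N^3+Nt+N^{2-2g})\norm\psi_{s+N^{-3}}\le\tfrac12\norm\psi_{s+N^{-3}}\qquad(s\le r+1).
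\]
Let $P'$ be the contraction of $D'$. A $D'$-closed form $\psi$ in this class has the primitive
\[
\frac Q{\nu_l}\,\iota_l\,(1+\Theta+\dots+\Theta^{N^3-1})\psi+P'\Theta^{N^3}\psi.
\]
Its norm $\norm\cdot_r$ is at most $(2N+e^{3N^2}2^{-N^3})\norm\psi_{r+1}\le3N\norm\psi_{4r}$.

Combining this with \eqref{eq:nu0}, Proposition \ref{prop:model} and \S\ref{sec:cost}\,(c), one obtains
\[
\kappa^p(D';r,4r)\le e^{8N}\quad(p\ne q_j),\qquad\kappa^{q_j}(D';1,j)\ge e^{(M-1)N}.
\]
Passing to $D''$ changes these constants by a factor of at most $e^{2N}$. Lemma \ref{lem:perturb}, applied to $D''$ and $D_y$ in both directions, then gives
\begin{equation}\label{eq:case2}
\kappa^p(D_y;r,4r)\le e^{11\hgt{\lambda_j}}\quad(p\ne q_j),\qquad
\kappa^{q_j}(D_y;1,j)\ge e^{(M_j-4)\hgt{\lambda_j}}.
\end{equation}

If $p\ge1$ and $p\notin S$, then \eqref{eq:case1} and the first half of \eqref{eq:case2} verify the criterion of Lemma \ref{lem:criterion}. If $p\in S$, then $q_j=p$ for infinitely many $j$. As $M_j\to\infty$, the second half of \eqref{eq:case2} shows that the criterion fails for $r=1$, whatever $R$ and $C$ are. Finally, $H^0=\bar H^0=0$.
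\end{proof}

\subsection{Proof of Theorem \ref{thm:main}\,(2)}

Let $T$ be a product of $s_F^++s_F^-$ elliptic curves. Let $L_T$ be an exterior product of $s_F^+$ line bundles of degree $1$ and $s_F^-$ line bundles of degree $-1$. Its cohomology is $\C$, placed in degree $s_F^-$. The Cousin-quasi-torus $X:=T\times X_\theta$ has dimension $m+k+g-1=n$. The bundles $L_T\boxtimes L_\beta$ and $L_T\boxtimes\cO_{X_\theta}$ all have the same Chern class, with the required invariants. Here $Y=X_\theta$, so $L_T\boxtimes\cO_{X_\theta}$ descends.

For $L_T\boxtimes L_\beta$, the complex of Proposition \ref{prop:reduce} is the Koszul complex of $L_\beta$, because the space $\cM$ of $L_T$ is one-dimensional. Hence
\[
H^q(X,L_T\boxtimes L_\beta)\cong H^{q-s_F^-}(X_\theta,L_\beta)
\]
as topological vector spaces. Proposition \ref{prop:realize} and Lemma \ref{lem:criterion} complete the proof. \qed

\end{document}
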